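\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cay}{\textsc{Cay}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title[A short computation of $\Sigma^1(P_n)$]{A short computation of the
  BNS-invariant for the pure braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Koban, McCammond and Meier showed that the BNS-invariant of a pure
  braid group is obtained by deleting finitely many explicit circles from
  the character sphere.  We give a short proof of their theorem directly
  from the Cayley graph definition of the invariant.
\end{abstract}

\subjclass[2020]{20F65, 20F36}
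\keywords{BNS invariant, sigma invariants, pure braid groups}
\maketitle

The invariant $\Sigma^1(G)$ of Bieri, Neumann and Strebel \cite{BNS87}
records which homomorphisms from a finitely generated group $G$ to the
reals cut out a connected half of the Cayley graph.  From it one can read
off which normal subgroups with abelian quotient are finitely generated.
Complete computations are uncommon.  Early ones treat one-relator groups
\cite{Br87} and right-angled Artin groups \cite{MeVW95}, and the pure
braid groups were settled by Koban, McCammond and Meier \cite{KMM15}.  The
purpose of this article is to give a simpler proof of their result.

\begin{mainthm}[Koban--McCammond--Meier]\label{thm:main}
  For every $n\geq 2$, a point of the character sphere of $P_n$ lies
  outside $\Sigma^1(P_n)$ if and only if it lies on a $P_3$-circle or a
  $P_4$-circle.  These circles are pairwise disjoint and their number is
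  $\binom{n}{3}+\binom{n}{4}$.
\end{mainthm}

There is one circle for each set of three or four strands; see
Definition~\ref{def:circles}.

\vskip 10pt

The harder half of the theorem is that every point off the circles
belongs to the invariant.  In \cite{KMM15} this is deduced from Brown's
description of $\Sigma^1$ by actions on $\R$-trees \cite{Br87}, by way of
six reduction lemmas, a structural lemma about graphs, and an inspection
of seven graphs on four vertices.  We keep their idea of playing commuting
twists against each other.  The difference is that their reductions each
have to reach a generating set for all of $P_n$, whereas we only need to
reach the braids in which one chosen strand moves, because these form a
normal subgroup.  This gives a single reduction, Lemma~\ref{lem:weights},
after which an inclusion--exclusion identity produces the equations of the
circles.  No $\R$-trees, classification of graphs or special presentation
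of $P_4$ are needed.

The circles had appeared earlier as the components of the first resonance
variety of $P_n$ \cite{CoSu99}.  The maps to free groups that account for
them are well known, and are studied by Cohen, Falk and Randell in
\cite{CFR11}.  Later work deals with the higher invariants of $P_n$
\cite{Za15} and with surface braid groups \cite{PeSg23}.  A recent
preprint of Liu \cite{Li26} describes the complement of $\Sigma^1$ for any
smooth complex quasi-projective variety in terms of fibrations over
hyperbolic orbifolds.  That offers another route to
Theorem~\ref{thm:main}, but it rests on a Lefschetz theorem for
logarithmic $1$-forms and one must still find the fibrations.  We use none
of these results.  We quote only the independence of $\Sigma^1$ from the
generating set, the freeness of subgroups of free groups, and the textbook
facts about braids listed in Section~\ref{sec:pure}.

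\vskip 10pt

Sections~\ref{sec:bns} and~\ref{sec:pure} set up what we need about
BNS-invariants and braids.  Section~\ref{sec:complement} shows that the
circles miss the invariant, and Section~\ref{sec:invariant} shows that
nothing else does.

\section{BNS invariants}\label{sec:bns}

We begin with the definition, followed by one test for lying outside the
invariant and one for lying inside it.  Throughout, $G$ is a finitely
generated group.

\begin{defn}[BNS-invariant]\label{def:bns}
  A \emph{character} of $G$ is a homomorphism $\chi\colon G\to\R$, and an
  element $g$ \emph{survives} if $\chi(g)\neq 0$.  The \emph{character
  sphere} consists of the classes $[\chi]$ of nonzero characters up to
  positive scaling.  For a finite generating set $I$, the Cayley graph has
  an edge from $x$ to $xs$ for each $x\in G$ and $s\in I$, and
  $\cay_\chi(G,I)$ is its full subgraph on the vertices $x$ with
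  $\chi(x)\geq 0$.  The \emph{BNS-invariant} is
  \[
    \Sigma^1(G)=\{[\chi] \mid \cay_\chi(G,I)\text{ is connected}\}.
  \]
  This set does not depend on $I$ \cite[Section~A2]{St13}, and it is
  therefore preserved by the automorphisms of $G$.
\end{defn}

The first test is standard.

\begin{lem}[Free quotients]\label{lem:free}
  If a nonzero character $\chi$ factors through an epimorphism
  $\phi\colon G\onto F$ with $F$ a nonabelian free group, then
  $[\chi]\notin\Sigma^1(G)$.
\end{lem}

\begin{proof}
  Write $\chi=\psi\circ\phi$.  The induced map from $\cay_\chi(G,I)$ to
  $\cay_\psi(F,\phi(I))$ is onto on vertices and takes paths to paths, so
  it is enough to show that $[\psi]\notin\Sigma^1(F)$.  After inverting
  basis elements if necessary, a basis of $F$ contains distinct elements
  $x$ and $y$ with $\psi(x)>0$ and $\psi(y)\geq 0$.  The Cayley graph for
  this basis is a tree.  The character $\psi$ is non-negative at $1$ and
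  at $x^{-1}yx$, but every path between them visits $x^{-1}$, where it is
  negative.
\end{proof}

The second test builds up $G$ one element at a time.

\begin{defn}[Good subgroups]\label{def:good}
  Fix a character $\chi$ of $G$.  A finitely generated subgroup $H$ is
  \emph{good} if $\chi|_H\neq 0$ and $[\chi|_H]\in\Sigma^1(H)$.  For
  example, if $t$ survives then $\langle t\rangle$ is good, since
  $\cay_\chi(\langle t\rangle,\{t\})$ is a ray.
\end{defn}

\begin{lem}[Enlargement]\label{lem:enlarge}
  Let $H$ be a good subgroup and let $g\in G$.  If $g^{-1}tg\in H$ for
  some surviving $t\in H$, then $\langle H,g\rangle$ is good.  In
  particular, this holds when $g$ commutes with a surviving element of
  $H$.
\end{lem}

\begin{proof}
  Inverting $t$ if necessary, assume $\chi(t)>0$.  Let $I$ be a finite
  generating set for $H$, let $K=\langle H,g\rangle$ and let
  $\Gamma=\cay_\chi(K,I\cup\{g\})$.  For $x\in K$ write $(xH)_+$ for the
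  set of vertices of $\Gamma$ in the coset $xH$.

  Each set $(xH)_+$ lies in one component of $\Gamma$.  Indeed, if
  $y,z\in(xH)_+$ and $\chi(y)\leq\chi(z)$, then $1$ is joined to $y^{-1}z$
  by a path in $\cay_\chi(H,I)$, and left multiplication by $y$ turns it
  into a path from $y$ to $z$ in $\Gamma$.

  Moreover, for large $m$ we have
  \[
    xt^m\in(xH)_+ \qquad\text{and}\qquad
    xt^mg=xg\,(g^{-1}tg)^m\in(xgH)_+,
  \]
  so an edge of $\Gamma$ joins $(xH)_+$ to $(xgH)_+$.  Since $H$ and $g$
  generate $K$, any two cosets are linked by a finite chain of such pairs.
  Thus $\Gamma$ is connected.
\end{proof}

\begin{cor}[Normal subgroups]\label{cor:normal}
  Let $N$ be a normal subgroup of $G$ with a surviving element.  If $N$ is
  contained in a good subgroup, then $[\chi]\in\Sigma^1(G)$.
\end{cor}

\begin{proof}
  If $t\in N$ survives, then $g^{-1}tg\in N$ for all $g\in G$.  So
  Lemma~\ref{lem:enlarge} lets us adjoin the generators of $G$ to the good
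  subgroup one after another.
\end{proof}

We claim no novelty for these two statements.  Criteria of this kind
appear in \cite{MeVW95}, in \cite{St13}, in \cite[Lemma~1.9]{KMM15}, and
in work of Ershov and He (see \cite[Section~2]{CEP17}).

\section{Pure braid groups}\label{sec:pure}

This section fixes notation and lists the facts about braids that we use.

\begin{defn}[Pure braids and winding numbers]\label{def:pure}
  Let $X_n$ be the space of points $(z_1,\ldots,z_n)\in\C^n$ with distinct
  coordinates.  The \emph{pure braid group} is $P_n=\pi_1(X_n)$, based at
  $(1,\ldots,n)$.  A continuous map $f\colon X_n\to\C\setminus\{0\}$
  defines a character $\omega(f)$ of $P_n$, which sends a loop to the
  winding number of its image about $0$.  Note that
  $\omega(fg)=\omega(f)+\omega(g)$ and $\omega(-f)=\omega(f)$.  We write
  $\omega_{ij}=\omega_{ji}=\omega(z_i-z_j)$.
\end{defn}

\begin{defn}[Generators and full twists]\label{def:twists}
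  Regard $P_n$ as a normal subgroup of the braid group $B_n$, and let
  $\sigma_i\in B_n$ be the counterclockwise half twist of strands $i$ and
  $i+1$.  For $1\leq i<j\leq n$ and $1\leq r<n$, define the pure braids
  \[
    S_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,
    (\sigma_{j-1}\cdots\sigma_{i+1})^{-1},
    \qquad
    \Delta_r=(\sigma_r\cdots\sigma_{n-1})^{n-r+1}.
  \]
  These are Artin's generators and the full twist on strands
  $r,\ldots,n$.
\end{defn}

The following properties are classical; see \cite[Chapter~1]{Bi74} or
\cite[Chapter~1]{KaTu08}.
\begin{enumerate}
\item[(B1)] The $S_{ij}$ generate $P_n$.  The character $\omega_{ij}$ is
  $1$ on $S_{ij}$ and $0$ on the other generators.
\item[(B2)] The subgroup $U=\langle S_{1n},\ldots,S_{n-1,n}\rangle$ is
  normal in $P_n$, being the kernel of the map that forgets the last
  strand.
\item[(B3)] The generators $S_{in}$ and $S_{r,r+1}$ commute when
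  $i<r<r+1<n$.
\item[(B4)] If $r\leq i<j$, then $\Delta_r$ commutes with $S_{ij}$ and
  $\omega_{ij}(\Delta_r)=1$.  For all other pairs
  $\omega_{ij}(\Delta_r)=0$.  In particular, $\Delta_1$ is central.
\item[(B5)] Conjugation by an element of $B_n$ permutes the characters
  $\omega_{ij}$ through a permutation of the indices, and every
  permutation arises in this way.
\end{enumerate}

\begin{defn}[Support and weight]\label{def:weight}
  By (B1), every character of $P_n$ is uniquely a sum
  $\chi=\sum_{i<j}\chi_{ij}\omega_{ij}$, with coefficients
  $\chi_{ij}=\chi_{ji}=\chi(S_{ij})$.  The \emph{support} of $\chi$ is the
  set of indices $i$ such that $\chi_{ij}\neq 0$ for some $j$.  The
  \emph{weight} of a set $A\subset\{1,\ldots,n\}$ is
  \[
    w(A)=\sum_{i,j\in A,\ i<j}\chi_{ij}.
  \]
\end{defn}

By (B4) we have $\chi(\Delta_r)=w(\{r,\ldots,n\})$.  By (B5) and the
invariance of $\Sigma^1$ under automorphisms, we may relabel the indices
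in any way when deciding whether $[\chi]$ lies in $\Sigma^1(P_n)$.

\section{Characters in the complement}\label{sec:complement}

We now define the circles, using the description in coordinates from
\cite[Definition~4.3]{KMM15}, and show that each comes from a free
quotient.  The quotients are induced by the ratio of three points and the
cross-ratio of four; compare \cite[Section~3]{CFR11}.

\begin{defn}[$P_3$-circles and $P_4$-circles]\label{def:circles}
  Let $(a,b,c)$ range over the nonzero real triples with $a+b+c=0$.  The
  \emph{$P_3$-circle} of a three element set $\{i,j,k\}$ consists of the
  classes of the characters
  \[
    a\,\omega_{ij}+b\,\omega_{ik}+c\,\omega_{jk},
  \]
  and the \emph{$P_4$-circle} of a four element set $\{i,j,k,l\}$ consists
  of the classes of the characters
  \[
    a(\omega_{ij}+\omega_{kl})+b(\omega_{ik}+\omega_{jl})
    +c(\omega_{jk}+\omega_{il}).
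  \]
\end{defn}

\begin{thm}[Characters in the complement]\label{thm:complement}
  The $P_3$-circles and $P_4$-circles are $\binom{n}{3}+\binom{n}{4}$
  pairwise disjoint circles, none of which meets $\Sigma^1(P_n)$.
\end{thm}

\begin{proof}
  At least two of $a,b,c$ are nonzero, so the support of a character on a
  circle is exactly the set that indexes the circle.  This gives the
  disjointness and the count.

  Let $\chi$ be one of the characters in Definition~\ref{def:circles}.
  According to its type, let $f_1,f_2,f_3$ be the three summands in the
  first or the second of the identities
  \begin{gather*}
    (z_i-z_j)+(z_k-z_i)+(z_j-z_k)=0,\\
    (z_i-z_j)(z_k-z_l)+(z_k-z_i)(z_j-z_l)+(z_j-z_k)(z_i-z_l)=0.
  \end{gather*}
  The summands have no zeros on $X_n$.  Put $f=-f_1/f_3$, so that
  $1-f=-f_2/f_3$ and $f$ maps $X_n$ to $\C\setminus\{0,1\}$.  Since
  $c=-a-b$,
  \[
    \chi=a\,\omega(f_1)+b\,\omega(f_2)+c\,\omega(f_3)
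        =a\,\omega(f)+b\,\omega(1-f).
  \]
  The characters $\omega(f)$ and $\omega(1-f)$ are the pullbacks of the
  winding numbers about $0$ and $1$, so they and $\chi$ factor through
  $f_*\colon P_n\to\pi_1(\C\setminus\{0,1\})$.  The image of $f_*$ is
  free, as a subgroup of a free group.  It is not cyclic, because
  $\omega(f)$ and $\omega(1-f)$ are linearly independent by (B1).  Now
  apply Lemma~\ref{lem:free}.
\end{proof}

\section{Characters in the invariant}\label{sec:invariant}

It remains to show that the complement has no other points.  This takes
one lemma.

\begin{lem}[Nonzero weight]\label{lem:weights}
  Let $\chi$ be a character of $P_n$.  If its support contains a set $A$
  with $|A|\geq 3$ and $w(A)\neq 0$, then $[\chi]\in\Sigma^1(P_n)$.
\end{lem}

\begin{proof}
  Since $w(A)\neq 0$, some pair in $A$ has a nonzero coefficient.  Relabel
  so that $A=\{r,\ldots,n\}$ and this pair is $\{r,r+1\}$.  Then
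  $\Delta_r$ and $S_{r,r+1}$ both survive, and $r+1<n$.

  We enlarge the good subgroup $\langle\Delta_r\rangle$ by repeated use of
  Lemma~\ref{lem:enlarge}.  First adjoin $S_{r,r+1}$ and the $S_{in}$ with
  $i\geq r$, which commute with $\Delta_r$ by (B4).  Then adjoin the
  $S_{in}$ with $i<r$, which commute with $S_{r,r+1}$ by (B3).  The result
  is a good subgroup containing the normal subgroup $U$ of (B2).  Some
  $S_{in}$ survives because $n$ is in the support, so
  Corollary~\ref{cor:normal} applies.
\end{proof}

\begin{thm}[Characters in the invariant]\label{thm:invariant}
  Every point of the character sphere of $P_n$ that lies on no
  $P_3$-circle and no $P_4$-circle belongs to $\Sigma^1(P_n)$.
\end{thm}

\begin{proof}
  Let $\chi$ be a nonzero character with $[\chi]\notin\Sigma^1(P_n)$, and
  let $T$ be its support.  The central element $\Delta_1$ cannot survive,
  since otherwise Corollary~\ref{cor:normal} would apply to the good
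  normal subgroup $\langle\Delta_1\rangle$.  Hence
  $w(T)=\chi(\Delta_1)=0$.  It follows that at least two coefficients of
  $\chi$ are nonzero, so $|T|\geq 3$.  If $|T|=3$, the equation $w(T)=0$
  says that $[\chi]$ is on the $P_3$-circle of $T$.

  Suppose $|T|\geq 4$.  Lemma~\ref{lem:weights} gives
  $w(T\setminus\{i\})=0$ for every $i\in T$.  By inclusion--exclusion, for
  all distinct $i,j\in T$,
  \begin{equation}\label{eq:pairs}
    \begin{split}
      \chi_{ij}&=w(T)-w(T\setminus\{i\})-w(T\setminus\{j\})
                  +w(T\setminus\{i,j\})\\
               &=w(T\setminus\{i,j\}).
    \end{split}
  \end{equation}
  For a pair with $\chi_{ij}\neq 0$, the set $T\setminus\{i,j\}$ therefore
  has nonzero weight, and by Lemma~\ref{lem:weights} it has at most two
  elements.  Thus $|T|=4$.  Now \eqref{eq:pairs} says that complementary
  pairs in $T$ have equal coefficients, and the three common values add up
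  to $w(T)/2=0$.  So $[\chi]$ is on the $P_4$-circle of $T$.
\end{proof}

Theorem~\ref{thm:main} is the conjunction of
Theorems~\ref{thm:complement} and~\ref{thm:invariant}.

\end{document}
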